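# Hitchin–Kobayashi correspondences for arbitrary subgroups of the gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgroup of the gauge group determines a projected vortex equation for principal pairs and a restricted notion of stability. We prove that, for every Lie subalgebra of the gauge algebra and every pair, polystability is equivalent to the existence of a variational solution of finite energy, unique up to automorphisms. We assume neither simplicity of the pair, nor a complement for the subalgebra, nor any compatibility with the connection. The solution is smooth for a large class of subgroups. It is not smooth in general: we give counterexamples to the general form of the correspondence stated by Bradlow, García-Prada and Mundet i Riera.

## 1. Introduction

A Hitchin–Kobayashi correspondence decides, by a stability condition, which orbits of a complex gauge group meet the zero set of a moment map. After the case of vector bundles [D1, D2, UY], Banfield [Ba] and Mundet i Riera [M1] established such a correspondence for principal pairs. In many moduli problems, however, only a subgroup $\mathcal H$ of the gauge group acts, and only the projection of the moment map to its Lie algebra $\mathfrak h$ is required to vanish.

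Bradlow, García-Prada and Mundet i Riera [BGM, Theorem 4.1] stated a correspondence for this situation. They assume that $\mathcal H$ has a complexification, that $\mathfrak h$ has an orthogonal complement among smooth sections, that the connection is compatible with $\mathfrak h$, and that the pair is simple. Lübke and Teleman [LT] treated polystable pairs, also over non-Kähler manifolds, when $\mathcal H$ comes from a normal subgroup of the structure group. For the full gauge group over a curve, see [GGM] for polystability and [T] for semistability. Symmetries which preserve the equation are considered in [GKO], and diagonal metrics on holomorphic sums of line bundles in [Mi].

The statement one would like is that, for every subgroup and every pair, polystability is equivalent to solvability. We show that this is true for solutions of finite energy and false for smooth ones. The positive result is Theorem 4.1. It also gives smooth solutions, and a formula for the infimum of the norm of the moment map, for a class of subalgebras which we call regular. This class contains all the examples of [BGM] and the subgroups of [LT]. It also contains gauge groups of non-holomorphic reductions, groups pulled back by smooth fibrations, and invariants of compact groups which need not preserve the equation (Section 5).

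Smoothness can fail even under all the hypotheses of [BGM], so their Theorem 4.1 is not correct in the generality in which it is stated. Their applications are not affected. The step that does not carry over from [M1] is the uniform estimate, since a bound on a projection of the curvature gives no pointwise differential inequality. Section 6 contains three counterexamples and an application to non-holomorphic splittings.

Our proof is variational. Donaldson's functional on singular metrics, its lower semicontinuity and its slopes along rays were studied by Jonsson, McCleerey and Shivaprasad [JMS], following [D2, S]. We prove the versions we need, and use them in a space of nonpositive curvature in which $\mathfrak h$ defines a convex subset. The description of polystability by opposite points at infinity is due, in finite dimensions, to Mundet i Riera [M2].

## 2. Principal pairs

### 2.1. Geometric data

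Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $K\subset U(N)$ be a compact connected group with Lie algebra $\mathfrak k$ and complexification $G$. Let $P_K\to X$ be a principal $K$-bundle, and $W$ the associated Hermitian bundle of rank $N$. Sections of $i\operatorname{ad}P_K\subset\operatorname{End}W$ are called *Hermitian*. We put $\langle a,b\rangle=\operatorname{Re}\operatorname{Tr}ab^*$. We write $(\,,)$ and $\|\ \|$ for the $L^2$ product and norm, and $\|\ \|_k$ for the $L^2_k$ norm. Laplacians are nonnegative.

Let $\mathbb Y$ be a Kähler manifold with a holomorphic $G$-action, on which $K$ acts isometrically with equivariant moment map $\mu:\mathbb Y\to\mathfrak k$. A *pair* $(A,\Phi)$ consists of an integrable connection on $P_K$ and a smooth section of $P_K\times_K\mathbb Y$. We do not need $\Phi$ to be holomorphic.

Complex gauge transformations act on pairs, with $\bar\partial_{hA}=h\bar\partial_Ah^{-1}$. For Hermitian $v$,
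$$\frac{d}{dt}\,i\Lambda F_{e^{tv}A}=\Delta_{e^{tv}A}v,\qquad \frac d{dt}\langle i\mu(e^{tv}y),v\rangle=|v_{\mathbb Y}(e^{tv}y)|^2,\tag{2.1}$$
where $v_{\mathbb Y}$ is the induced vector field. For a unitary representation we scale the Kähler metric so that $\langle i\mu(y),v\rangle=\langle vy,y\rangle$.

### 2.2. Filtrations and maximal weights

A Hermitian section $\sigma$ *induces a holomorphic filtration* if the following holds outside an analytic set of codimension at least two: $\sigma$ is smooth, it has constant eigenvalues $\alpha_1<\dots<\alpha_r$, and the subbundles $W^k=\bigoplus_{j\le k}\ker(\sigma-\alpha_j)$ are holomorphic. We then put
$$\deg\sigma=\alpha_r\deg W-\sum_{k<r}(\alpha_{k+1}-\alpha_k)\deg W^k .$$
For $y\in\mathbb Y$ let $\lambda(y;\sigma)=\lim_{t\to\infty}\langle i\mu(e^{t\sigma}y),\sigma\rangle$. Given $c\in\Omega^0(\operatorname{ad}P_K)$, the *weight* of $\sigma$ is
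$$\lambda_c(\sigma)=\deg\sigma+\int_X\lambda(\Phi;\sigma)-(ic,\sigma)\in\mathbb R\cup\{\infty\}.$$

We use the Uhlenbeck–Yau regularity theorem and the Chern–Weil formula in the following form [UY, P, S]. An orthogonal projection $p$ of $W$ satisfies $p\in L^2_1$ and $(1-p)\bar\partial_Ap=0$ if and only if, outside an analytic set of codimension at least two, it is the projection onto a holomorphic subbundle. That subbundle extends to a saturated coherent subsheaf $W'$, and
$$\deg W'=(i\Lambda F_A,p)-\|\bar\partial_Ap\|^2.\tag{2.2}$$

### 2.3. The space of metrics

Let $\mathcal N$ be the set of Hermitian $L^2$ sections. We regard $s\in\mathcal N$ as the metric $e^{2s}$, a section of a bundle with fibre $G/K$. Define $s\cdot h$ by
$$e^{2(s\cdot h)}=h^*e^{2s}h .$$
The $L^2$ norm of the fibrewise distance is a metric $d$ on $\mathcal N$, with $d(s,v\cdot e^s)=\|v\|$. Like its fibres, $\mathcal N$ is a complete CAT(0) space (see [BH] for this notion). Its geodesics are $t\mapsto(tv)\cdot e^s$, and complex gauge transformations act by isometries.

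The fibrewise distance from $s$ to $s'$ lies between $|s-s'|$ and $|s|+|s'|$. By dominated convergence, $d$ therefore induces the $L^2$ topology, and $(s,v)\mapsto(s,v\cdot e^s)$ is a homeomorphism of $\mathcal N\times\mathcal N$.

If $\xi$ is a diagonalizable endomorphism with real eigenvalues, let $\xi^\flat$ be the Hermitian endomorphism with the same eigenvalues and the same increasing filtration. Then $\xi=u^{-1}\xi^\flat u$ with $u$ preserving the filtration, so
$$e^{t\xi}e^{-t\xi^\flat}\ \text{ and its inverse are bounded for }t\ge0.\tag{2.3}$$
For $\xi=e^{-s}ve^s$ we have $(tv)\cdot e^s=s\cdot e^{t\xi}$. By (2.3), in each fibre $t\xi^\flat$ is the ray from $0$ asymptotic to this geodesic. The distance between asymptotic rays does not increase, so
$$d(s\cdot e^{t\xi},\,t\xi^\flat)\le\|s\|\qquad(t\ge0).\tag{2.4}$$

## 3. Arbitrary subgroups of the gauge group

### 3.1. The setting

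Let $\mathfrak h\subset\Omega^0(\operatorname{ad}P_K)$ be any Lie subalgebra and $\bar{\mathfrak h}$ its $L^2$ closure. Let $\pi$ be the orthogonal projection onto $\bar{\mathfrak h}$, extended complex linearly. The smooth elements of $\bar{\mathfrak h}$ form a Lie algebra, as one sees by passing to the limit in one argument of the bracket at a time. We replace $\mathfrak h$ by this algebra, which does not change $\pi$. Put $\mathfrak p=i\mathfrak h$ and $\bar{\mathfrak p}=i\bar{\mathfrak h}\subset\mathcal N$, and let $\mathcal H^{\mathbb C}$ be the group generated by $\exp\mathfrak h^{\mathbb C}$.

The next lemma adapts Mostow's argument for Lie triple systems [Mo]. Throughout, $\vartheta(x)=\sinh x/x$.

**Lemma 3.1.** *(a) The projection $\pi$ commutes with $\operatorname{Ad}h$ for $h\in\mathcal H^{\mathbb C}$. It commutes with $\varphi(\operatorname{ad}s)$ for $s\in\bar{\mathfrak p}$ and $\varphi$ continuous, provided $s$ or $\varphi$ is bounded.*

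*(b) The action of $\mathcal H^{\mathbb C}$ preserves $\mathfrak p$ and $\bar{\mathfrak p}$. For $s\in\bar{\mathfrak p}$, we have $v\cdot e^s\in\bar{\mathfrak p}$ if and only if $v\in\bar{\mathfrak p}$. In particular $\bar{\mathfrak p}$ is closed and convex in $\mathcal N$.*

*Proof.* For $a\in\mathfrak h$ the bounded skew-adjoint operator $\operatorname{ad}a$ preserves $\bar{\mathfrak h}$, so it commutes with $\pi$. Polynomial approximation and dominated convergence give (a).

For $s\in\mathfrak p$ and $\xi\in\mathfrak h^{\mathbb C}$, the path $s_t=s\cdot e^{t\xi}$ satisfies
$$\dot s_t=\tfrac12\,\vartheta(\operatorname{ad}s_t)^{-1}\big(e^{\operatorname{ad}s_t}\xi+e^{-\operatorname{ad}s_t}\xi^*\big).\tag{3.1}$$
The right side is a locally Lipschitz vector field on the continuous Hermitian sections. By (a) it is tangent to the closed subspace $\bar{\mathfrak p}\cap C^0$. Hence $s_t\in\mathfrak p$. Taking $h=e^{\pm s}$ gives the assertion about $v\cdot e^s$ for smooth sections, and the rest follows by continuity. ∎

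### 3.2. The vortex equation and its weak solutions

Fix $c\in\Omega^0(\operatorname{ad}P_K)$ commuting with $\mathfrak h$, and put $m(h)=i(\Lambda F_{hA}+\mu(h\Phi)-c)$. The equation for $h\in\mathcal H^{\mathbb C}$ is
$$\pi\,m(h)=0.\tag{3.2}$$
By Lemma 3.1 we can write $h=ke^s$ with $k$ unitary and $s\in\mathfrak p$, and $h$ solves (3.2) exactly when $e^s$ does.

Let $\psi(x)=(e^{2x}-2x-1)/2x^2$. For $s\in\mathcal N\cap L^1_1$ put
$$\mathcal E(s)=\int_X\langle\psi(\operatorname{ad}s)\bar\partial_As,\bar\partial_As\rangle,$$
and put $\mathcal E=\infty$ on the rest of $\mathcal N$. Define
$$M(s)=(i\Lambda F_A,s)+\mathcal E(s),\qquad V(s)=\int_X\int_0^1\langle i\mu(e^{ts}\Phi),s\rangle\,dt,$$
$$\Psi(s)=M(s)+V(s)-(ic,s).$$
Thus $M$ is Donaldson's functional. For smooth $s$, (2.1) gives $\Psi(s)=\int_0^1(m(e^{ts}),s)\,dt$, the integral of the moment map of [M1, BGM].

**Definition 3.2.** A *weak solution* of (3.2) is a minimizer of $\Psi$ on $\bar{\mathfrak p}$.

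We shall see that $\Psi$ is convex. So a weak solution is a point of finite energy at which the first variation of $\Psi$, that is, the projected moment map, is nonnegative in every direction.

### 3.3. Polystability

A *test element* is a nonzero $\sigma\in\bar{\mathfrak p}$ inducing a holomorphic filtration. A *grading* of $(A,\Phi)$ is an element $\xi\in\mathfrak h^{\mathbb C}$, everywhere diagonalizable with real eigenvalues, such that $e^{t\xi}$ fixes $(A,\Phi)$ for all $t$.

**Definition 3.3.** The pair is *stable* (resp. *semistable*) if $\lambda_c(\sigma)>0$ (resp. $\ge0$) for every test element. It is *polystable* if it is semistable and every test element of weight zero equals $\xi^\flat$ for some grading $\xi$.

Thus a filtration of weight zero must be split by an infinitesimal automorphism in $\mathfrak h^{\mathbb C}$.

**Remark 3.4.** A subgroup setting in [BGM] requires that $\mathcal H$ have a complexification, that $\Omega^0(\operatorname{ad}P_K)=\mathfrak h\oplus\mathfrak h^\perp$ as Fréchet spaces, and that $d_A\mathfrak h\subset\Omega^1(X)\widehat\otimes\,\mathfrak h$ inside $\Omega^1(\operatorname{ad}P_K)$. Under the second condition $\mathfrak h$ already contains all smooth elements of $\bar{\mathfrak h}$, and $\bar{\mathfrak h}$ is the $L^2$ orthogonal of $\mathfrak h^\perp$. So our stability is theirs, with $\sigma=i\chi$. A *simple* pair is one fixed by no nonzero semisimple element of $\mathfrak h^{\mathbb C}$. It has no nonzero grading, so for it polystability is the same as stability.

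### 3.4. Regular subalgebras

Write $\mathfrak h_k=\bar{\mathfrak h}\cap L^2_k$, and consider two conditions on a subalgebra.

- **(R1)** For all $k\ge0$, $\pi$ is bounded on $L^2_k$ and $\pi(\Delta_A+1):\mathfrak h_{k+2}\to\mathfrak h_k$ is an isomorphism.
- **(R2)** If $a\in\mathfrak h$, then $|a|^2a\in\mathfrak h$, where $|a|$ is the pointwise norm.

Condition (R1) does not depend on $A$, because the operator is always injective and changing $A$ perturbs it compactly.

**Definition 3.5.** We call $\mathfrak h$ *regular* if it is an orthogonal sum $\mathfrak h'\oplus\mathfrak f$ of commuting subalgebras, where $\mathfrak h'$ satisfies (R1) and (R2) and $\dim\mathfrak f<\infty$.

## 4. The Main Theorem

**Theorem 4.1 (Main Theorem).** *Let $\mathfrak h$ be any Lie subalgebra of the gauge algebra, let $c$ commute with $\mathfrak h$, and let $(A,\Phi)$ be any pair.*

1. *There is a weak solution if and only if $(A,\Phi)$ is polystable.*
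2. *Any two weak solutions are related by $s'=s\cdot e^\xi$ for a grading $\xi$.*
3. *An element $s\in\mathfrak p$ is a weak solution if and only if $e^s$ solves (3.2). If $\mathbb Y$ is compact or a unitary representation, then for every weak solution $s$ the connection $e^sA$ is $L^2$, $\mu(e^s\Phi)$ is $L^1$, and the distribution $m(e^s)$ annihilates $\mathfrak p$.*
4. *If $\mathfrak h$ is regular, every weak solution is smooth. Hence (3.2) has a solution in $\mathcal H^{\mathbb C}$ if and only if the pair is polystable. Moreover, for every pair,*
$$\inf_{h\in\mathcal H^{\mathbb C}}\|\pi\,m(h)\|=\max\Big\{0,\ \sup_\sigma\frac{-\lambda_c(\sigma)}{\|\sigma\|}\Big\},\tag{4.1}$$
*where $\sigma$ runs over the test elements.*

In particular, for regular $\mathfrak h$ semistability is equivalent to approximate solvability. Formula (4.1) is of the type found in [AB, T].

Smoothness does require a hypothesis on $\mathfrak h$. The following is proved in Section 6.

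**Theorem 4.2.** *In every dimension $n\ge1$ there is a subgroup setting in the sense of [BGM] containing a simple, stable, holomorphic pair for which (3.2) has no smooth solution. For $n\ge2$ one can take $\mathcal H\cong C^\infty(X,SU(2))$, and the weak solution is unbounded. For $n=3$ there is an unbounded example in which $\Delta_B\mathfrak h\subset\mathfrak h$ for every connection $B$.*

### 4.1. Preliminaries

If $\mathcal E(s)<\infty$, define $e^sA=A+a$ by the formula valid for smooth $s$:
$$a^{0,1}=-\frac{e^{\operatorname{ad}s}-1}{\operatorname{ad}s}\,\bar\partial_As .$$
Since $(e^x-1)^2\le2x^2\psi(x)$, the function $|a|^2$ is bounded by a multiple of the integrand of $\mathcal E$. In particular $a\in L^2$.

**Lemma 4.3.** *(a) The functionals $M$, $V$, $\Psi$ are lower semicontinuous, and their sublevel sets meet closed balls in compact sets if the functional is $M$ or $\Psi$. Sets on which $\|s\|$ and $\mathcal E(s)$ are bounded are precompact in $\mathcal N$.*

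*(b) If $\mathcal E(s)<\infty$, there are smooth Hermitian $s_j\to s$ with $M(s_j)\to M(s)$ and $e^{s_j}A\to e^sA$ in $L^2$.*

*Proof.* (a) Suppose $\|s\|$ and $\mathcal E(s)$ are bounded. Since $\psi(x)\ge C^{-1}(1+|x|)^{-1}$ and $|\partial_As|=|\bar\partial_As|$, Hölder's inequality bounds $d_As$ in $L^{4/3}$. Since $s\in\ker\operatorname{ad}s$ and $\psi(0)=1$, the function $|s|$ is bounded in $L^2_1$, hence in some $L^p$ with $p>2$. Rellich's theorem now gives precompactness in $L^2$.

Let $s_j\to s$ with bounded energy. Along a subsequence, $s_j\to s$ uniformly on sets of almost full measure on which $s$ is bounded. On these sets $\psi(\operatorname{ad}s_j)^{1/2}\bar\partial_As_j$ converges weakly to $\psi(\operatorname{ad}s)^{1/2}\bar\partial_As$. So $\mathcal E$ is lower semicontinuous.

By (2.1) the integrand of $V$ is at least $\langle i\mu(\Phi),s\rangle$, so Fatou's lemma applies to $V$. Finally $M$ and $\Psi$ are at least $\mathcal E(s)-C\|s\|$, which gives the statement on sublevel sets.

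(b) First replace $s$ by $\theta s$, with $\theta=\min(1,R/|s|)$. The component of $\bar\partial_As$ in an eigenspace of $\operatorname{ad}s$ with eigenvalue $x\ne0$ is multiplied by $\theta$, and $\theta^2\psi(\theta x)\le\psi(x)$. The component in the kernel does not increase in norm. So the energy density does not increase, and it is unchanged where $|s|\le R$. Dominated convergence as $R\to\infty$ reduces us to bounded $s$. Then $s\in L^2_1$, and its mollifications converge in $L^2_1$ and boundedly almost everywhere, which suffices. ∎

The sections $s_j$ in (b) need not lie in $\mathfrak p$. We shall use them only to study $M$.

**Lemma 4.4.** *The functionals $M$ and $V$ are convex on $\mathcal N$, and $(ic,\cdot)$ is affine along geodesics of $\bar{\mathfrak p}$. For $s\in\bar{\mathfrak p}$ and $h\in\mathcal H^{\mathbb C}$,*
$$\Psi(s\cdot h)=\Psi(0\cdot h)+\Psi_{h(A,\Phi)}(s).\tag{4.2}$$
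*The same identity holds for $M$, for all $s\in\mathcal N$ and all complex gauge transformations.*

*Proof.* Convexity and the cocycle identity are standard for $M$ on smooth metrics [D1, S], and for the integrand of $V$ on each fibre [M1, §3]. They extend to $\mathcal N$ by Lemma 4.3 for $M$, and by integration for $V$.

Since $c$ commutes with $\mathfrak p$, (3.1) gives $\frac d{dt}(ic,s\cdot e^{t\xi})=\frac12(ic,\xi+\xi^*)$, which is independent of $s$ and $t$. This proves both assertions for the last term of $\Psi$ on $\mathfrak p$, and by continuity on $\bar{\mathfrak p}$. ∎

The definitions give $\Psi(v)\ge(m(1),v)$. With (4.2) this yields
$$\Psi(v\cdot e^s)\ge\Psi(s)+(\pi m(e^s),v)\qquad(s\in\mathfrak p,\ v\in\bar{\mathfrak p}).\tag{4.3}$$

Let $M_\infty(\sigma)=\lim_{t\to\infty}M(t\sigma)/t$, and define $\Psi_\infty$ in the same way.

**Lemma 4.5.** *(a) If $\sigma\in\mathcal N$ induces a holomorphic filtration, then $M_\infty(\sigma)=\deg\sigma$ and $\Psi_\infty(\sigma)=\lambda_c(\sigma)$. Otherwise both are $+\infty$.*

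*(b) Let $s_j\in\bar{\mathfrak p}$ and $t_j\to\infty$, with $\|s_j\|/t_j$ bounded and $\limsup\Psi(s_j)/t_j\le a<\infty$. Then a subsequence of $s_j/t_j$ converges in $L^2$ to some $\sigma$ with $\Psi_\infty(\sigma)\le a$. The same holds for $M$.*

*Proof.* (a) As $t\to\infty$, $t\psi(tx)$ increases to $1/|x|$ if $x<0$ and to $\infty$ otherwise. So if $M_\infty(\sigma)<\infty$, then $\bar\partial_A\sigma$ lies in the negative eigenspaces of $\operatorname{ad}\sigma$. For real $\varphi\in C_c^\infty(\mathbb R)$ we get
$$\bar\partial\operatorname{Tr}\varphi(\sigma)=\operatorname{Tr}(\varphi'(\sigma)\bar\partial_A\sigma)=0.$$
The eigenvalues of $\sigma$ are therefore constant, and $\sigma\in L^2_1$.

For any $\sigma\in L^2_1$ with constant eigenvalues, let $p_k$ be the projection onto $W^k$. The diagonal blocks of $\bar\partial_A\sigma$ and $\bar\partial_Ap_k$ vanish, and the others are related by
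$$(\bar\partial_Ap_k)_{jl}=\frac{1_{j\le k}-1_{l\le k}}{\alpha_j-\alpha_l}(\bar\partial_A\sigma)_{jl}.$$
Thus $\bar\partial_A\sigma$ lies in the negative eigenspaces exactly when $(1-p_k)\bar\partial_Ap_k=0$ for all $k$. In that case
$$\lim_{t\to\infty}\frac{\mathcal E(t\sigma)}t=\sum_{j<l}\frac{\|(\bar\partial_A\sigma)_{jl}\|^2}{\alpha_l-\alpha_j}=\sum_{k<r}(\alpha_{k+1}-\alpha_k)\|\bar\partial_Ap_k\|^2 .$$
The claim for $M$ follows from §2.2. The slope of $V$ is $\int_X\lambda(\Phi;\sigma)$ by monotone convergence.

(b) Convexity gives $\Psi(ts_j/t_j)\le t\Psi(s_j)/t_j$ for $0\le t\le t_j$. Use compactness at $t=1$, and then lower semicontinuity for each $t$. ∎

### 4.2. Polystability implies existence

We compare distances to nested convex sets, a familiar device in CAT(0) geometry (cf. [CM]).

Suppose that the pair is polystable but $\Psi$ has no minimizer on $\bar{\mathfrak p}$. Choose negative numbers $r_j$ decreasing strictly to $\inf\Psi\ge-\infty$, and put $C_j=\{s\in\bar{\mathfrak p}:\Psi(s)\le r_j\}$. By Lemma 4.3, $C_j$ has a point $s_j$ nearest to $0$, and $t_j=\|s_j\|\to\infty$.

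By Lemma 4.5 we may assume that $\sigma_j=s_j/t_j$ converges to a test element $\sigma$ with $\lambda_c(\sigma)\le0$. Hence $\lambda_c(\sigma)=0$, and $\sigma=\xi^\flat$ for a grading $\xi$.

Put $o_t=0\cdot e^{t\xi}$. Since $\xi$ is smooth with constant eigenvalues, (2.3) gives a constant $R$ with $d(o_t,t\sigma)\le R$ for $t\ge0$. Since $e^{t\xi}$ fixes the pair, (4.2) gives
$$\Psi(s\cdot e^{t\xi})=\Psi(s)+\Psi(o_t).$$
So $\Psi(o_t)=at$ for some $a$. As $o_t/t\to\sigma$, Lemma 4.5(b) shows that $a\ge\lambda_c(\sigma)=0$.

For $t\ge0$ the isometry $e^{-t\xi}$ therefore maps $C_j$ into itself. For $0\le t\le t_j$ we obtain
$$t_j\le d(0,\,C_j\cdot e^{-t\xi})=d(o_t,C_j)\le R+d(t\sigma,t\sigma_j)+t_j-t.$$
Letting $j\to\infty$ gives $t\le R$ for every $t$, a contradiction. ∎

### 4.3. Uniqueness

The following proposition implies part (2). The point is that $\xi$ is smooth even when the solutions are not.

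**Proposition 4.6.** *Let $s,v\in\bar{\mathfrak p}$, and suppose that $\gamma(t)=(tv)\cdot e^s$ is a weak solution for $|t|\le1$. Then $\xi=e^{-s}ve^s$ agrees almost everywhere with a grading.*

*Proof.* By Lemma 4.4, both $M\circ\gamma$ and $V\circ\gamma$ are affine on $[-1,1]$.

*Step 1: $M\circ\gamma$ is affine on $\mathbb R$.* For smooth Hermitian $s'$ and $v'$, the cocycle identity and $\psi(x)+\psi(-x)=2\vartheta(x)^2$ give
$$M(v'\cdot e^{s'})+M((-v')\cdot e^{s'})-2M(s')=2\|\vartheta(\operatorname{ad}v')\,\bar\partial_{e^{s'}A}v'\|^2.\tag{4.4}$$
Approximate $\gamma(\pm1)$ as in Lemma 4.3(b), and write the approximations as $(\pm v_j)\cdot e^{s_j}$. Then $s_j\to s$ and $v_j\to v$. Convexity and lower semicontinuity give $M(s_j)\to M(s)$. Put $B_j=e^{s_j}A$. Since $\vartheta\ge1$, (4.4) shows that $\|d_{B_j}v_j\|\to0$. By Kato's inequality, $|v|$ is constant.

Apply to $v_j$ a smooth, bounded, Lipschitz radial map which is the identity on the ball of radius $|v|$. This gives uniformly bounded smooth sections $\tilde v_j\to v$ with $\|d_{B_j}\tilde v_j\|\to0$. Now use (4.4) with $s'=s_j$ and $v'=t\tilde v_j$. In the limit,
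$$M(\gamma(t))+M(\gamma(-t))\le2M(s)\qquad\text{for all }t.$$
So the convex function $M\circ\gamma$ is finite and affine, with some slope $a$.

*Step 2: $\xi$ is holomorphic.* Put $\sigma_\pm=(\pm\xi)^\flat$. By (2.4) and Lemma 4.5, both induce holomorphic filtrations, and $\deg\sigma_\pm\le\pm a$.

Let $E_j$ be the eigenspaces of $\xi$, with eigenvalues $\alpha_1<\dots<\alpha_r$. The two filtrations consist of subsheaves given almost everywhere by $W^k=\bigoplus_{j\le k}E_j$ and $U^k=\bigoplus_{j>k}E_j$. Hence
$$0\ge\deg\sigma_++\deg\sigma_-=\sum_{k<r}(\alpha_{k+1}-\alpha_k)(\deg W-\deg W^k-\deg U^k).$$
The map $W^k\oplus U^k\to W$ is generically an isomorphism, and the last bracket is the degree of the zero divisor of its determinant. All these divisors must therefore be empty. So the $E_j=W^j\cap U^{j-1}$ form a holomorphic decomposition of $W$ outside codimension two. By Hartogs' theorem $\xi$ extends holomorphically to $X$, and it satisfies $\prod_j(\xi-\alpha_j)=0$ everywhere.

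*Step 3: $\xi$ is a grading.* For $\varphi\in C_c(\mathbb R)$, Lemma 3.1(a) gives
$$\varphi(\operatorname{ad}s)\xi=\varphi(\operatorname{ad}s)e^{-\operatorname{ad}s}v\in\bar{\mathfrak h}^{\mathbb C}.$$
Letting $\varphi$ increase to $1$, we find $\xi\in\mathfrak h^{\mathbb C}$.

The integrand of $V\circ\gamma$ is convex at each point of $X$, so it is affine on $[-1,1]$ at almost every point. There $v_{\mathbb Y}(e^s\Phi)=0$ by (2.1), that is, $\xi_{\mathbb Y}(\Phi)=0$. By continuity this holds everywhere. ∎

### 4.4. Existence implies polystability

Let $s$ be a weak solution. Then $\Psi$ is bounded below on $\bar{\mathfrak p}$, so the pair is semistable by Lemma 4.5.

Let $\sigma$ be a test element of weight zero, so that $\Psi(t\sigma)\le0$ for $t\ge0$. The segments from $s$ to $t\sigma$, parametrized by $[0,t]$, converge to a ray $\gamma$ from $s$ with $d(\gamma(t),t\sigma)$ bounded [BH, II.8.2]. Convexity and lower semicontinuity give $\Psi\circ\gamma\le\Psi(s)$. By Proposition 4.6, $\gamma(t)=s\cdot e^{t\xi}$ for a grading $\xi$. By (2.4), $t\|\xi^\flat-\sigma\|$ is bounded, so $\sigma=\xi^\flat$. This completes the proof of part (1). ∎

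### 4.5. The equation satisfied by weak solutions

For $s,v\in\mathfrak p$, the derivative of $\Psi((tv)\cdot e^s)$ at $t=0$ is $(\pi m(e^s),v)$. Together with (4.3), this proves the first assertion of part (3).

Now let $s$ be any weak solution and $v\in\mathfrak p$. With $s_j$ as in Lemma 4.3(b),
$$M((tv)\cdot e^{s_j})\le M(s_j)+t(i\Lambda F_{e^{s_j}A},v)+Ct^2\qquad(|t|\le1).$$
The connections converge in $L^2$, so $C$ is uniform and their curvatures converge as distributions. By lower semicontinuity the inequality holds for $s$.

If $\mathbb Y$ is compact, then $\mu$ is bounded. If $\mathbb Y$ is linear, then $V(s)=\frac12(\|e^s\Phi\|^2-\|\Phi\|^2)$, so $e^s\Phi\in L^2$. In both cases $\mu(e^s\Phi)\in L^1$ and
$$V((tv)\cdot e^s)=V(s)+t(i\mu(e^s\Phi),v)+O(t^2).$$
Minimality of $s$, applied with both signs of $t$, gives $(m(e^s),v)=0$. ∎

### 4.6. Regularity

Assume first that $\mathfrak h$ itself satisfies (R1) and (R2). The second condition replaces the maximum principle.

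**Lemma 4.7.** *Let $B$ be a smooth connection and $v\in\mathfrak p$. Suppose that*
$$\pi\big(i\Lambda(F_{e^vB}-F_B)-q\big)=0,\qquad\langle q,v\rangle\le C_1|v|.$$
*If $k>0$ and $\|v\|^2/k^2\le\frac12\operatorname{Vol}X$, then*
$$\sup|v|\le k+CC_1(\|v\|/k)^\delta,$$
*where $C,\delta>0$ depend only on $X$.*

*Proof.* Polarizing (R2) gives $|v|^2b+2\langle v,b\rangle v\in\mathfrak p$ for $b\in\mathfrak p$. By induction $|v|^{2j}v\in\mathfrak p$ for all $j$. Put $f=(|v|-k)_+$. By polynomial approximation, $fv/|v|\in\bar{\mathfrak p}$.

Where $v\neq0$, (2.1) and Kato's inequality give $\langle i\Lambda(F_{e^vB}-F_B),v\rangle\ge|v|\Delta|v|$. Pairing the equation with $fv/|v|$ therefore yields $\|df\|^2\le C_1\int_Xf$.

Since $f$ vanishes on half of $X$, we have $\|f\|_{L^p}\le C\|df\|$ for some $p>2$. With $\phi(k)=\operatorname{Vol}\{|v|>k\}$, Hölder's inequality gives
$$\phi(k')\le\Big(\frac{CC_1}{k'-k}\Big)^p\phi(k)^{p-1}\qquad(k'>k),$$
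and the same holds at all higher levels. Stampacchia's iteration [KS, Lemma II.B.1] shows that $\phi$ vanishes at $k+C'C_1\phi(k)^{1-2/p}$. Finally $\phi(k)\le\|v\|^2/k^2$. ∎

Following [UY], we perturb the equation. Put $b(s)=i(\Lambda F_A+\mu(e^s\Phi)-c)$, and for $t,\varepsilon\in[0,1]$ consider
$$\pi\big(i\Lambda(F_{e^sA}-F_A)+t\,b(s)\big)+\varepsilon s=0,\qquad s\in\mathfrak p.\tag{4.5}$$
By (2.1), $\langle b(s),s\rangle\ge-C_0|s|$ with $C_0=\sup|b(0)|$. Also $(i\Lambda(F_{e^sA}-F_A),s)$ is the derivative at $\tau=1$ of the convex function $\mathcal E(\tau s)$. So every solution satisfies
$$\mathcal E(s)+\varepsilon\|s\|^2\le tC_0\|s\|_{L^1}.\tag{4.6}$$

From $F_{e^sA}=\operatorname{Ad}(e^s)\big(F_A+\bar\partial_A(e^{-2s}\partial_Ae^{2s})\big)$, the second order part of $i\Lambda F_{e^sA}$ is $\vartheta(\operatorname{ad}s)\Delta_As$. The operator $\vartheta(\operatorname{ad}s)^{-1}$ commutes with $\pi$ and fixes $s$. Thus (4.5) is equivalent to
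$$\pi\big(\Delta_As+N_t(s)\big)+\varepsilon s=0,\qquad N_t(s)=Q(s)(d_As,d_As)+R_t(s),\tag{4.7}$$
where $Q$ and $R_t$ are smooth fibrewise maps and $Q(s)$ is bilinear.

**Lemma 4.8.** *A set $\mathcal S$ of solutions of (4.5), with varying $t$ and $\varepsilon$, which is bounded in $L^2$ is bounded in every $L^2_l$.*

*Proof.* By (4.6) and Lemma 4.3, $\mathcal S$ is precompact in $\mathcal N$. By Lemma 4.7 with $B=A$ and $q=-tb(s)-\varepsilon s$, it is bounded in $C^0$.

Next we compare two solutions, in the spirit of [D1]. Given $s_1,s_2\in\mathcal S$, write $s_2=v\cdot e^{s_1}$ with $v\in\mathfrak p$. Then $e^ve^{s_1}=ge^{s_2}$ with $g\in\mathcal H^{\mathbb C}$ unitary. By (4.5), $\pi(i\Lambda F_{e^{s_j}A}-q_j)=0$ with $q_j$ uniformly bounded. Since $\operatorname{Ad}g$ commutes with $\pi$, Lemma 4.7 applies to $B=e^{s_1}A$ and $q=\operatorname{Ad}(g)q_2-q_1$. Hence $\sup|s_1-s_2|\le\sup|v|$ tends to zero uniformly with $d(s_1,s_2)=\|v\|$. So $\mathcal S$ is precompact in $C^0$.

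Fix $l\ge2$ and $0<\eta<1$. Every $s\in\mathcal S$ is the sum of a section from a fixed finite set of smooth sections and a section $u$ with $\sup|u|\le\eta$. Put $y=1+\|s\|_l$. For $1\le j<l$, the Gagliardo–Nirenberg inequality $\|\nabla^ju\|_{L^{2l/j}}\le C\|u\|_{L^\infty}^{1-j/l}\|u\|_l^{j/l}$ gives
$$\|\nabla^js\|_{L^{2l/j}}\le C\eta^{1/l}y^{j/l}+C_\eta,$$
with $C$ independent of $\eta$.

The derivatives of $s$ and $N_t(s)$ of order at most $l-2$ are bounded by sums of products $C\prod_a|\nabla^{j_a}s|$, with $1\le j_a<l$ and $\sum j_a\le l$. By (4.7), (R1) and Hölder's inequality,
$$y\le C\eta^{1/l}y+C_\eta\,y^{1-1/l}.$$
Choosing $\eta$ small bounds $y$. ∎

**Proposition 4.9.** *If $\mathfrak h$ is regular and $0\le\varepsilon\le1$, every minimizer of $\Psi_\varepsilon(s)=\Psi(s)+\frac\varepsilon2\|s\|^2$ on $\bar{\mathfrak p}$ is smooth.*

*Proof.* Suppose first that $\mathfrak f=0$ and $\varepsilon>0$. Fix $k>n$. By (R1), the maps
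$$\mathcal T_t(s)=\big(\pi(\Delta_A+1)\big)^{-1}\pi\big((1-\varepsilon)s-N_t(s)\big)$$
form a compact homotopy on $i\mathfrak h_{k+1}$. Their fixed points are smooth by bootstrapping, so they solve (4.5). They are uniformly bounded by (4.6) and Lemma 4.8.

For $t=0$, (4.6) shows that the only fixed point is $0$. The linearization of the equation there is the invertible operator $\pi\Delta_A+\varepsilon$. The Leray–Schauder degree is thus nonzero, and at $t=1$ we obtain $s_\varepsilon\in\mathfrak p$ with
$$\pi m(e^{s_\varepsilon})+\varepsilon s_\varepsilon=0.\tag{4.8}$$
Since $\|v\cdot e^s\|=d(-s,v)\ge\|s+v\|$, inequality (4.3) gives
$$\Psi_\varepsilon(v\cdot e^{s_\varepsilon})\ge\Psi_\varepsilon(s_\varepsilon)+\tfrac\varepsilon2\|v\|^2\qquad(v\in\bar{\mathfrak p}).$$
So $s_\varepsilon$ is the only minimizer of $\Psi_\varepsilon$.

If $s$ minimizes $\Psi$, then $\|s_\varepsilon\|\le\|s\|$ for all $\varepsilon$. By Lemma 4.8, a sequence $s_\varepsilon$ with $\varepsilon\to0$ converges to a smooth solution. By parts (2) and (3) of the theorem, $s$ is then smooth too.

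In general, write a minimizer as $s'+f$ with $s'\in i\bar{\mathfrak h}'$ and $f\in i\mathfrak f$. We have $s'+f=s'\cdot e^f$ and $\|s'+f\|^2=\|s'\|^2+\|f\|^2$. By (4.2), $s'$ minimizes the corresponding functional for $\mathfrak h'$ and the smooth pair $e^f(A,\Phi)$. So $s'$ is smooth. ∎

It remains to prove (4.1). Let $\delta$ be its left side. By (4.3),
$$\Psi(t\sigma)\ge\Psi(s)-\|\pi m(e^s)\|\,d(s,t\sigma)\qquad(s\in\mathfrak p).$$
Hence $\lambda_c(\sigma)\ge-\delta\|\sigma\|$ for every test element.

Conversely, suppose $\delta>0$. For $0<\varepsilon\le1$, Lemma 4.3 and the bound $\Psi\ge-C\|s\|$ give a minimizer $s_\varepsilon$ of $\Psi_\varepsilon$. It is smooth, so it satisfies the Euler–Lagrange equation (4.8). Thus $\varepsilon\|s_\varepsilon\|\ge\delta$, and by convexity
$$\Psi(s_\varepsilon)\le(m(e^{s_\varepsilon}),s_\varepsilon)=-\varepsilon\|s_\varepsilon\|^2\le-\delta\|s_\varepsilon\|.$$
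Letting $\varepsilon\to0$, Lemma 4.5 produces a test element of norm one and weight at most $-\delta$. This completes the proof of Theorem 4.1. ∎

## 5. Regular subgroups determined by the geometry

Condition (R1) can be checked with a Laplacian unrelated to the Kähler metric and to $A$.

**Lemma 5.1.** *Let $g'$ be a Riemannian metric on $X$, let $\nabla$ be a Euclidean connection on $\operatorname{ad}P_K$, and let $D=\nabla^*\nabla+1$. Suppose that $D\mathfrak h\subset\mathfrak h$, and that the $L^2(g')$ projection $\pi'$ onto $\bar{\mathfrak h}$ preserves smoothness. Then (R1) holds.*

*Proof.* By self-adjointness $\pi'$ commutes with $D$. So $\pi'$ is bounded on each $L^2_k$, and $D:\mathfrak h_{k+2}\to\mathfrak h_k$ is an isomorphism.

Let $\rho$ be the density of the Kähler volume with respect to that of $g'$, and let $L=\rho(\Delta_A+1)^e$ with $e\in\{0,1\}$. The operator $D^{k+e}L$ has positive scalar principal symbol. For $a\in\mathfrak h$, Gårding's inequality gives
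$$\|a\|_{k+2e}^2\le C(\pi'La,D^{k+e}a)_{g'}+C\|a\|^2 .$$
Also $\|a\|^2\le(\pi'La,a)_{g'}$. Hence $\|a\|_{k+2e}\le C\|\pi'La\|_k$.

The same estimate holds uniformly on the segment from $L$ to $D^e$. By the method of continuity, $\pi'L:\mathfrak h_{k+2e}\to\mathfrak h_k$ is an isomorphism. The lemma follows from the identity $\pi=(\pi'\rho|_{\bar{\mathfrak h}})^{-1}\pi'\rho$. ∎

**Proposition 5.2.** *The following subalgebras satisfy (R1) and (R2).*

1. *The sections of any smooth subbundle $\mathfrak a\subset\operatorname{ad}P_K$ of Lie subalgebras.*
2. *The invariant sections of $\mathfrak a$ under a compact Lie group of automorphisms of $P_K$ which preserve $\mathfrak a$ and cover arbitrary diffeomorphisms of $X$.*
3. *The pullback of an algebra as in (1) by a smooth fibre bundle $X\to X'$ with connected fibres, when $P_K$ is pulled back from $X'$.*

*Proof.* Condition (R2) is clear in each case, and we apply Lemma 5.1. For (1), choose $\nabla$ preserving $\mathfrak a$. For (2), choose $g'$ and $\nabla$ invariant as well.

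For (3), choose fibre metrics of volume one. Correct a horizontal distribution by fibrewise gradients so that it preserves the fibre volume densities. Together with a metric on $X'$, this defines a Riemannian submersion with minimal fibres. For a pulled back connection, $D$ then commutes with pullback, and $\pi'$ is given by projecting to $\mathfrak a$ and averaging over the fibres. ∎

Reductions and normal subgroups of the structure group fall under (1). The constant gauge transformations which appear for coherent systems in [BGM] form the summand $\mathfrak f$. In all these cases Theorem 4.1(4) applies to every pair.

## 6. Examples

### 6.1. Example 1 (Non-holomorphic splittings)

Let $E$ be a holomorphic bundle, let $\Theta\in\Omega^{1,0}(\operatorname{End}E)$ be smooth, and let $E=L_1\oplus\dots\oplus L_r$ be a *smooth* decomposition into line bundles. Call $I\subset\{1,\dots,r\}$ *closed* if $L_I=\bigoplus_{j\in I}L_j$ is holomorphic and $\Theta$-invariant.

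**Corollary 6.1.** *The following are equivalent.*

1. *There is a smooth metric making the $L_j$ orthogonal for which all diagonal entries of $i\Lambda(F+[\Theta,\Theta^*])$ equal $\operatorname{slope}(E)/\operatorname{Vol}X$.*
2. *Every nonempty closed $I$ satisfies $\operatorname{slope}(L_I)\le\operatorname{slope}(E)$, with equality only if its complement is closed.*

*Proof.* Fix a metric making the $L_j$ orthogonal, and regard $(E,\Theta)$ as a pair for $U(r)\times U(n)$ as in [BGM]. Let $\mathfrak h$ be the diagonal algebra, which is regular, and let $ic$ be the stated constant on $E$.

The test elements of finite weight are the constant diagonal endomorphisms whose sublevel sets $I_k$ are closed. Their weight is
$$\sum_k(\alpha_{k+1}-\alpha_k)\,|I_k|\,\big(\operatorname{slope}(E)-\operatorname{slope}(L_{I_k})\big).$$
A diagonal grading satisfies $\xi^\flat=\xi$, and such a test element is a grading exactly when the complements of the $I_k$ are closed. ∎

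Miyatake [Mi] treats holomorphic splittings under a logarithmic integrability assumption on the entries of $\Theta$, and points out the difficulty with non-holomorphic ones.

The remaining examples prove Theorem 4.2. In each, $P_K$ is trivial and $c=0$, and we exhibit a simple holomorphic pair with a non-smooth weak solution. By parts (1)–(3) of Theorem 4.1, the pair is then stable and has no smooth solution.

The invariant set of pairs required in [BGM] can be taken to be the orbit. Their compatibility condition (Remark 3.4) holds for every connection as soon as $\mathfrak h$ spans each fibre of $\operatorname{ad}P_K$.

### 6.2. Example 2 (A counterexample on a curve)

Let $X=\mathbb R^2/(2\pi\mathbb Z)^2$, $K=U(1)$, and let $\mathbb Y$ be a point. Put $e_j=\cos 2^jx$ and
$$v_j=e_{2j}-e_{2j+1}+e_{2j+2}+e_{2j+3}\qquad(j\ge0).$$
Let $\bar{\mathfrak p}$ be the closed span of the orthogonal family $\cos y,\sin y,v_0,v_1,\dots$. Each $v_j$ involves only comparable frequencies, so $\pi$ is bounded on every $L^2_k$. The algebra $\mathfrak h$ spans each fibre, so $\mathcal H=\exp\mathfrak h$ defines a subgroup setting. Every pair is simple, because $\mathfrak h^{\mathbb C}$ contains no nonzero constant.

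In units of $\|e_0\|^2$,
$$(\Delta v_j,v_j)=85\cdot16^j,\qquad(\Delta v_j,v_{j+1})=-48\cdot16^j,$$
and $(\Delta v_j,v_l)=0$ for $|j-l|>1$. The polynomial $48q^2-85q+3$ has a root $q\in(\frac1{64},\frac1{16})$. Then $u=\sum q^jv_j$ lies in $L^2_2$ but not in $L^2_3$, and $\pi\Delta u=\kappa v_0$ for a constant $\kappa$. Choose $A$ with $i\Lambda F_A=-\kappa v_0$. Then $u$ minimizes $\Psi(s)=\frac12\|ds\|^2-\kappa(v_0,s)$ on $\bar{\mathfrak p}$.

### 6.3. Example 3 (An unbounded solution for $C^\infty(X,SU(2))$)

Let $n\ge2$ and $X=\mathbb C^n/\mathbb Z^{2n}$, with real coordinates $(x,y)\in\mathbb T^3\times\mathbb T^{2n-3}$. Choose a diffeomorphism $T_0$ of $\mathbb T^3$ with $T_0x=4x$ near $0$, and choose $y_0$ with $2y_0\ne0$. Put
$$T(x,y)=(T_0x,\,y+y_0),\qquad S(x,y)=(x,\,y-y_0).$$
Take $K=SU(2)^3$ and
$$\mathcal H=\{(g,\ g\circ T,\ g\circ S):g\in C^\infty(X,SU(2))\}.$$
Its complexification is obtained by using $SL(2,\mathbb C)$. Let $T_*$ and $S_*$ be the $L^2$ adjoints of composition with $T$ and $S$. The first component of $\pi(a_1,a_2,a_3)$ is
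$$\frac{a_1+T_*a_2+S_*a_3}{2+T_*1}.$$
So $\pi$ is bounded on every $L^2_k$. The points $z,Tz,Sz$ are always distinct, so $\mathfrak h$ spans each fibre and we have a subgroup setting. Even (R1) holds, since $\pi\Delta$ acts on the first component as a scalar elliptic operator.

Let $\mathbb Y$ be the sum of two copies of the representation $\mathbb C^2\otimes\operatorname{Sym}^2\mathbb C^2$ of the first two factors. Let $\phi_\pm$ be unit vectors of weights $\pm(-1,2)$, and put $Z=\operatorname{diag}(1,-1)$. Take the constant section $\Phi=(48\phi_+,\,b\phi_-)$. Take $A$ trivial on the first two factors, and diagonal and integrable on the third with $i\Lambda F=f(x)Z$. The number $b$ and the function $f$, of mean zero, are chosen below.

An infinitesimal automorphism is holomorphic on the first factor, hence constant. It annihilates $\phi_+$, so it is diagonal, and then zero. Thus the pair is simple.

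Conjugation by $(iZ,iZ,iZ)$ is an isometric involution of $\bar{\mathfrak p}$ which preserves $\Psi$. By taking midpoints, it suffices to minimize over its fixed points $s=(uZ,(u\circ T)Z,(u\circ S)Z)$. With $w=2u\circ T-u$ we have, up to a constant,
$$\Psi=2\|du\|^2+\|d(u\circ T)\|^2+2\int_Xfu+\frac12\int_X\big(48^2e^{2w}+b^2e^{-2w}\big).$$
The Euler–Lagrange equation is
$$4\Delta u+2T_*\Delta(u\circ T)+2T_*p-p+2f=0,\qquad p=48^2e^{2w}-b^2e^{-2w}.\tag{6.1}$$

Choose $u=u(x)$, smooth for $x\neq0$ and equal to $-\log|x|$ near $0$. Near $x=0$,
$$\Delta u=\Delta(u\circ T)=|x|^{-2},\qquad p=9|x|^{-2}-256\,b^2|x|^2,\qquad T_*|x|^{-2}=\tfrac14|x|^{-2}.$$
The singular terms in (6.1) cancel, because $4+\frac12+\frac92-9=0$. Choose $b$ so that $\int_Xp=0$. Then (6.1) defines a smooth function $f(x)$ of mean zero.

We have $u\in L^2_1$. By Hardy's inequality, $\int_X|x|^{-2}|v|\le C\|v\|_1$, so (6.1) may be tested against all of $L^2_1$. By convexity $u$ is a minimizer, and it is unbounded.

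### 6.4. Example 4 (A translation invariant subgroup)

Finally we show that assuming $\Delta_A\mathfrak h\subset\mathfrak h$ does not restore smoothness. On $\mathbb R^6$ let
$$U(x)=-3\log|x|+b\,w(x/|x|),\qquad w(\theta)=-(1-\theta_1^2)^2.$$
If $Y_l$ is a spherical harmonic of degree $l$, the Fourier transform of $|x|^{-a}Y_l$ away from the origin is
$$(-i)^l\,2^{6-a}\pi^3\,\frac{\Gamma((l+6-a)/2)}{\Gamma((l+a)/2)}\,|k|^{a-6}Y_l .$$
Use this at $a=3$ and $a=0$, and differentiate at $a=0$ for the logarithm. It shows that $\int_{S^5}\widehat U\,\widehat{e^U}$ is a positive multiple of
$$\int_{S^5}(3+b\,Pw)\,e^{bw},\qquad\text{where }PY_l=\tfrac18\,l(l+2)(l+4)\,Y_l.$$

Write $w=a_0+a_2Z_2+a_4Z_4$, with zonal harmonics $Z_l$ equal to $1$ at the poles $\theta_1=\pm1$. Then $a_4<0$. Since $w$ vanishes to fourth order at the poles, its spherical Laplacian vanishes there, so $12a_2+32a_4=0$. Hence $Pw=6a_2+24a_4=8a_4<0$ at the poles, which are the only maxima of $w$. The integral is therefore negative for large $b$. Fix such a $b$. Approximating Haar measure by finite averages, we find rotations $R_1,\dots,R_r$ with
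$$\sum_j\big(\widehat U\,\widehat{e^U}\big)(R_jk)<0\qquad\text{for all }k\ne0.$$

Let $X=\mathbb R^6/(2\pi\mathbb Z)^6$. Choose even functions $u_j$ on $X$, smooth away from $0$, with $2u_j=U\circ R_j$ near $0$. The Fourier coefficients of $2u_j$ and $e^{2u_j}$ are real. Up to normalization and rapidly decreasing errors they are $\widehat U(R_jk)$ and $\widehat{e^U}(R_jk)$, which are homogeneous of degrees $-6$ and $-3$. So for $|k|$ larger than some $k_0$,
$$\beta(k)=-\sum_{j=1}^r\hat u_j(k)\Big(|k|^2\hat u_j(k)+\widehat{e^{2u_j}}(k)\Big)$$
is positive and comparable to $|k|^{-9}$. Define $u_0$ by $\hat u_0(k)=\beta(k)^{1/2}/|k|$ for $|k|>k_0$, and $\hat u_0(k)=0$ otherwise. Then $u=(u_0,\dots,u_r)$ lies in $L^2_1$.

Let $K=U(1)^{r+1}$ act on $\mathbb Y=\mathbb C^r$ through its last $r$ factors. Let $\mathfrak p$ consist of the smooth maps $v:X\to\mathbb R^{r+1}$ with $\hat v(k)\in\mathbb C\,\hat u(k)$ for $|k|>k_0$ and $\hat v(k)=0$ otherwise. Then $\pi$ commutes with all partial derivatives. So $\mathcal H=\exp\mathfrak h$ defines a subgroup setting, $\Delta_B\mathfrak h\subset\mathfrak h$ for all $B$, and every pair is simple.

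Let $g$ be the part of $u$ with frequencies $|k|\le k_0$. Take the pair obtained by applying $e^g$ to the trivial connection and the section $(1,\dots,1)$. The first variation of $\Psi$ at $s=u-g\in\bar{\mathfrak p}$ is
$$\Delta u+(0,e^{2u_1},\dots,e^{2u_r}).$$
It is continuous on $L^2_1\subset L^3$, since $e^{2u_j}\in L^{3/2}$. By the choice of $u_0$, its Fourier coefficient is orthogonal to $\hat u(k)$ for $|k|>k_0$. By convexity the unbounded section $s$ is a weak solution. This completes the proof of Theorem 4.2. ∎

**Remark 6.2.** Examples 3 and 4 satisfy (R1), so (R2) cannot be dropped from Definition 3.5. Neither can (R1). For $K=U(1)$ and $\mathbb Y$ a point, the functions vanishing on a closed ball satisfy (R2). If $i\Lambda F_A<0$ outside the ball, the weak solution solves a Dirichlet problem, and by Hopf's lemma it is not $C^1$.
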